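\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\LARGE Exact determination of embedding dimension\\[2mm]
by experimental data of fixed precision}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A converter with fixed steps in amplitude and in time turns a signal into
a sequence of integers, to which the Takens algorithm cannot be applied
directly. We prove that for a wide class of flows this sequence still
determines the dimension exactly. The class includes cycles,
quasi-periodic tori, hyperbolic sets and the Lorenz attractor. For a
typical observable, an explicit averaging procedure on the integer lattice
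converges to a real-valued observable whose delay vectors are locally
bi-Lipschitz coordinates. This gives the Hausdorff dimension of the
invariant measure, which is the threshold for the embedding dimension.
Any time step outside a countable set may be used if the amplitude step is
typical and lies below a positive bound. For hyperbolic flows one bit per
reading is enough if the time step lies below a positive bound. Neither
step tends to zero. For maps the corresponding statement is false.
\end{abstract}

\section{Introduction}

The number of variables needed to model a steady regime, its embedding
dimension, usually has to be found from a recorded time series. The theory
behind this step treats the readings as real numbers. An instrument
delivers integer codes, and recording more of them does not make any one
of them finer.

Bobrov, Volkov, Iskoldsky and Skokov \cite{BVIS} examined this difficulty
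in connection with current oscillations in superconducting films. They
restated the Takens--Falkovich test, in which close delay vectors must be
followed by close readings, as a transition on an integer lattice. On
periodic model sequences they showed that the longest run of equal codes
can dictate the answer. They concluded that the test does not apply
directly to discretized data, and that the time step must be matched to
the signal and to the amplitude resolution. The bias caused by
digitization, and empirical corrections for it, were studied in
\cite{Moller}.

For exact readings much is now known. The Takens theorem \cite{Takens} was
extended to fractal attractors by Sauer, Yorke and Casdagli \cite{SYC}.
Bara\'nski, Gutman and \'Spiewak \cite{BGS1,BGS2} found the sharp
threshold for an ergodic measure of Hausdorff dimension $D$: for a typical
observable, $k$ readings determine the state almost surely if $k>D$, and
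do not if $k<D$. Thus the embedding dimension in this sense is
$\lfloor D\rfloor+1$ when $D$ is not an integer, and $D$ or $D+1$
otherwise. Recently \'Spiewak \cite{Sp} proved that, for rapidly mixing
systems on a manifold $M$, the false nearest neighbours algorithm returns
a value between $D$ and $\dim M+1$. All these results need readings of
unlimited precision.

We show that $D$ is determined exactly by a record of \emph{fixed}
precision. The reason is that an invariant measure of a flow is uniform
along trajectories. The phase of the clock relative to the signal is
therefore uniformly distributed, and it acts as a dither already present
in the data. To use it, one must collect the passages of a given piece of
trajectory in a way that favours no clock phase.

Three earlier ideas are close to ours. Lalley \cite{Lalley} and Lalley and
Nobel \cite{LN} remove noise from orbits of expansive maps by averaging
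over nearly matching windows, and we borrow this type of averaging. Their
noise is independent with mean zero, whereas a rounding error is a function
of the state. Sauer \cite{Sauer} and Huke and Broomhead \cite{HB}
reconstruct flows from the times of events such as threshold crossings,
but these times are given as exact real numbers. Finally, for periodic
signals the use of an incommensurate clock is the classical
equivalent-time sampling (see \cite{Carbone,Rup} for recent forms). We know
of no earlier proof that a discretized record of a chaotic flow determines
its dimension.

Section 2 describes the measurement. Section 3 gives the algorithm, the
theorem and its proof, and then shows what happens without the averaging
or without continuous time.

\section{Experiment}

The experiment is an idealized one; no measurements or computations are
reported. Smooth means $C^\infty$.

{\it On the system.} Let $\varphi_t$ be a smooth flow on a compact
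$d$-dimensional manifold $M$ embedded in a Euclidean space. Let $\mu$ be an
ergodic invariant probability measure with support $X$. In order to include
tori, we suppose that $\varphi_t=\psi_{te_1}$, where $\psi$ is a smooth
action of $\R^p$, $p\ge1$, preserving $\mu$. The main case is $p=1$,
$\psi=\varphi$. We assume expansiveness in the following weak form.

\medskip
(E) \emph{There are $\eta,\delta>0$ such that, for $\mu$-almost every $x$,
the map $s\mapsto\psi_sx$ is one-to-one on $|s|\le2\eta$, and every
$y\in X$ with $\dist(\varphi_tx,\varphi_ty)\le\delta$ for all $t\in\R$ has
the form $y=\psi_sx$ with $|s|\le\eta$.}
\medskip

With $p=1$ this holds for any ergodic measure, other than an equilibrium,
on an expansive set. Cycles, hyperbolic sets \cite{BW} and the Lorenz
attractor \cite[Theorem A]{APPV}, \cite{Tucker} are expansive.\footnote{The
Lorenz field is cut off outside an absorbing ball to obtain a flow on a
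compact manifold.} With $p=d$ it holds for a quasi-periodic flow on a torus
$M$, where $\psi$ consists of the translations. Note that (E) excludes
atoms of $\mu$.

The dimension of a measure $\nu$ is
$\dim\nu=\inf\{\dim_HA:\nu(A)=1\}$. It is found by counting neighbours,
being the essential supremum of
$\liminf_{r\to0}\log\nu(B(y,r))/\log r$ \cite[Chapter 10]{Falconer}. The
quantity sought is $D=\dim\mu$.

{\it On the observable.} The analog signal is $h(\varphi_tx)$, with $h$
smooth. As in \cite{SYC}, \emph{almost every $h$} means $h=h_0+P$, where
$h_0$ is any smooth function and $P$ is a polynomial of degree at most
$4d+3$ with Lebesgue-almost any coefficients. We write $V$ for a Lipschitz
constant of $s\mapsto h(\psi_sz)$ valid for all $z\in M$.

{\it On the time step.} Readings are taken with step $\tau$, and
$T=\varphi_\tau$. We always assume that $\mu$ is ergodic for $T$, that is,
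the clock is not locked to the signal. This excludes only countably many
$\tau$ \cite{PS}.

{\it On amplitude measurements.} The converter is a right-continuous
integer-valued function $Q$ that increases by one at each point of a set
$\Theta$ of thresholds. The codes are
\[
U_n(x)=Q(h(T^nx)),\qquad U(x)=(U_n(x))_{n\in\Z}.
\]
The record is $U_1,\dots,U_N$, for a $\mu$-typical $x$. We consider two
measuring modes.

\emph{Mode A (many levels, arbitrary clock).} Here
$\Theta=\{(j+\frac12)\eps:j\in\Z\}$ and $\tau$ is given. We assume that $X$
has only finitely many points of period at most $2d$ under $T$. In the
examples above, this too excludes only countably many $\tau$.

\emph{Mode B (one comparator, fast clock).} Here $\Theta=\{c\}$ and $p=1$.
We assume that $X$ contains no equilibria and at most countably many
cycles, as is the case for hyperbolic flows. Only those $h$ are considered
that take values both above and below $c$ on every trajectory in $X$. This
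is an open condition; it says that the comparator never stalls.

\section{Handling of data}

\subsection{Integer-number model}

Two sequences of codes $v,w$ \emph{conflict at $n$} if
\[
|v_l-w_l|>q\qquad\text{for all } l=n,\dots,n+L,
\]
where
\[
(q,L)=(\lceil\eps^{-1/2}\rceil,\,0)\ \text{ in mode A},\qquad
(q,L)=(0,\,\lceil\tau^{-1/2}\rceil)\ \text{ in mode B}.
\]
Two sequences, or two finite words of equal length, are \emph{compatible}
if they conflict nowhere. Fix integers $K\ge m\ge1$. The record is handled
in three steps.

i) Form the windows $\xi_j=(U_{j-K},\dots,U_{j+K})$, $K<j\le N-K$. Call $i$
a \emph{twin} of $j$ if the central $2m+1$ codes of $\xi_i$ and $\xi_j$ are
identical.

ii) Let $\mathcal S_j$ be the set of those $l$ for which $\xi_l$ is
compatible with the window of \emph{at least one twin} of $j$.

iii) Put
\begin{equation}\label{est}
\hat g_j=\frac1{\#\mathcal S_j}\sum_{l\in\mathcal S_j}U_l .
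\end{equation}

Nothing about the system enters these steps. To describe their limit, put
\begin{gather}
I=\{s\in\R^p:\ |s|\le\eta,\ \ U(z),\,U(\psi_sz)
\text{ are compatible for $\mu$-a.e. }z\},\label{I}\\
g(x)=\frac1{|I|}\int_IQ(h(\psi_sx))\,ds,\label{g}
\end{gather}
where $|I|$ is the Lebesgue measure of $I$, which will be shown to be
positive. Thus $g$ is a moving average of the quantized signal in
\emph{continuous} time.

As a model, take uniform rotation on the circle $\R/\Z$, a comparator that
gives $1$ on half of the circle, $\eta=1/8$, and a small irrational $\tau$.
The codes of $z$ and $z+s$ differ on two arcs of length $|s|$. Such an arc
holds $L+1$ consecutive readings with positive probability exactly when
$|s|>L\tau$. Hence $I=[-L\tau,L\tau]$. If the comparator switches on at
time $t\in I$, counted from the current reading, then
$g=\frac12-t/(2L\tau)$. So $g$ gives the switching time exactly, although
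each reading has one bit and the runs of equal codes are long.

The general result is as follows.

\begin{theorem}
Assume {\rm(E)}. For almost every $h$ there is a bound $\eps_0>0$ in mode
A, or $\tau_0>0$ in mode B, such that the following hold for almost every
$\eps<\eps_0$, or for every $\tau<\tau_0$ with $T$ ergodic, respectively.

{\rm1)} The map $x\mapsto U(x)$ is one-to-one on a set of full measure.

{\rm2)} For $\mu$-almost every $x$,
\begin{equation}\label{conv}
\lim_{m\to\infty}\ \lim_{K\to\infty}\ \lim_{N\to\infty}\
\frac1N\sum_{K<j\le N-K}|\hat g_j-g(T^jx)|=0 .
\end{equation}

{\rm3)} Let $G_k=(g,g\circ T,\dots,g\circ T^{k-1})$, and let $\nu_k$ be the
image of $\mu$ under $G_k$. For $\mu$-almost every $x$ and all
$k\ge k(x)$, the map $G_k$ is bi-Lipschitz on a neighbourhood of $x$ in
$X$. Moreover,
\begin{equation}\label{dim}
\dim\nu_k=D
\end{equation}
for all large $k$, and in mode A for every $k\ge d$.
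\end{theorem}

By \eqref{conv} and the ergodic theorem, the empirical distribution of the
vectors $(\hat g_j,\dots,\hat g_{j+k-1})$ converges weakly to $\nu_k$ in
the same limit. Therefore $D=\lim_k\dim\nu_k$ is obtained from the integer
record alone, at fixed $\eps$ and $\tau$. In particular, two systems
covered by the theorem that give the same record statistics on the same
instrument have the same $D$.

\subsection{Properties of the two measuring modes}

Limits of code sequences are ambiguous at the thresholds, so we need two
terms. A sequence $v$ is a \emph{coding} of $y$ if each $v_n$ is either the
value or the left limit of $Q$ at $h(T^ny)$. If $y_j\to y$ and
$U(y_j)\to v$ coordinatewise, then $v$ is a coding of $y$. A point $y$ is
\emph{clean} if $h(T^ny)\notin\Theta$ for all $n$. In that case $U(y)$ is
its only coding, and each $U_n$ is constant near $y$.

We also use the usual count of parameters. Let $\lambda$ range over a
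manifold $\Lambda$, and let $\alpha$ be the vector of coefficients of $P$.
Suppose that $F(\lambda,\alpha)\in\R^r$ is smooth, and is affine and onto
in $\alpha$ for each $\lambda$. Let $\Sigma\subset\R^r$ be a finite union
of submanifolds of codimension greater than $\dim\Lambda$. Then, for almost
every $\alpha$, we have $F(\lambda,\alpha)\notin\Sigma$ for all $\lambda$.
Indeed, $F^{-1}\Sigma$ has smaller dimension than the space of
coefficients, so its projection to that space is null.

Our polynomials can prescribe freely any one of the following:
\begin{itemize}
\item the values of $h$ at $4d+2$ distinct points;
\item its values and differentials at $d$ distinct points;
\item its derivatives of orders $0,\dots,d$ along the flow at a point that
is not an equilibrium (use powers of an affine function).
\end{itemize}

In mode B, if $\mu$ lies on a cycle, we replace $M$ by that cycle, so that
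$d=1$. Below, ``fine'' means that $\eps$ is small enough in mode A, or that
$\tau$ is small enough in mode B.

\begin{lemma}\label{modes}
For almost every $h$ the following hold.

{\rm a)} For $\mu$-almost every $z$, every threshold is a regular value of
$s\mapsto h(\psi_sz)$ on $\R^p$. In mode A this holds for almost every
$\eps$.

{\rm b)} Let $\kappa$ be the supremum of $\dist(x,y)$ over points
$x,y\in X$ that have compatible codings. Then $\kappa\to0$ as $\eps\to0$ in
mode A, and as $\tau\to0$ in mode B.

{\rm c)} In a fine mode, $U(z)$ and $U(\psi_sz)$ are compatible for all
$z\in X$ and $|s|\le\sigma$. Here $\sigma=q\eps/V$ in mode A and
$\sigma=2\tau$ in mode B.

{\rm d)} There are $x_0\in X$ and $t_1,\dots,t_d\ge0$ such that the
functions $h_i=h\circ\varphi_{t_i}$ have independent differentials at
$x_0$. In mode A, $t_i=(i-1)\tau$, and each $h_i$ has a nonzero derivative
along the flow at $x_0$. In mode B, $h_i(\varphi_tx_0)-c$ changes sign at
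$t=0$. These data do not depend on $\eps$ in mode A, or on $\tau$ in
mode B.
\end{lemma}

\begin{proof}
By Sard's theorem, the critical values of $s\mapsto h(\psi_sz)$ form a null
set for each $z$. By Fubini's theorem, almost every level is regular for
$\mu$-almost every $z$. This gives a): in mode A we vary $\eps$, and in
mode B the constant term of $P$.

\emph{Mode A.} Under our assumption on periodic points, the map
$x\mapsto(h(x),\dots,h(T^{2d}x))$ is one-to-one on $X$ for almost every $h$
(\cite{SYC}, in the form stated in \cite[Theorem 1.2]{BGS2}). Its inverse
is uniformly continuous. Compatible codings imply
$|h(T^nx)-h(T^ny)|\le(q+1)\eps$ for all $n$, and $(q+1)\eps\to0$. This
proves b).

If $|s|\le\sigma$, then $|h\circ\psi_s-h|\le q\eps$, so the codes differ by
at most $q$. This proves c).

For d), fix $x_0\in X$ such that $x_0,\dots,T^{d-1}x_0$ are distinct and
are not equilibria. The determinant of the $dh_i$, multiplied by the $d$
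derivatives along the flow, is a polynomial in $\alpha$. It is not
identically zero, since the differentials of $h$ at these points can be
prescribed. Hence it is nonzero for almost every $\alpha$.

\emph{Mode B.} The vanishing of $h-c$ and of its first $d$ derivatives
along the flow imposes $d+1$ conditions on $d$ parameters. So, for almost
every $h$, this happens nowhere on $X$. By Rolle's theorem and compactness,
there is $\ell>0$ such that $h-c$ has at most $d$ zeros on any piece of
trajectory in $X$ of duration $\ell$.

Let $|s|\le2\tau$. If $U_l(z)\ne U_l(\varphi_sz)$, then $h(\varphi_tz)-c$
has a zero within $2\tau$ of $l\tau$. A conflict therefore gives at least
$(L+1)/5$ zeros in an interval of length $(L+4)\tau$. For small $\tau$ this
is impossible, which proves c).

For b), we first show that for almost every $h$ and all $x\ne y$ in $X$,
\begin{equation}\label{sign}
(h(\varphi_tx)-c)\,(h(\varphi_ty)-c)<0\quad\text{for some }t.
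\end{equation}
Suppose that \eqref{sign} fails. Zeros are isolated, so the two factors
change sign at the same set $Z$ of times, and in the same directions. The
set $Z$ is unbounded above, because both signs occur on the $\omega$-limit
set of $x$. Up to exchanging $x$ and $y$, there are three cases.

\emph{Both points are periodic.} One upward and one downward crossing give
four distinct points $z,\varphi_tz,z',\varphi_tz'$ at which $h=c$. For a
given pair of cycles, possibly equal, these are four conditions on the
three parameters $z,z',t$. There are only countably many such pairs.

\emph{The point $x$ is not periodic, and either $y$ has period $b$ or
$y=\varphi_bx$.} Then $b\ne0$ and $Z+b=Z$. Hence $h=c$ at $d+2$ distinct
points $z,\varphi_bz,\dots,\varphi_{(d+1)b}z$. These are $d+2$ conditions
on $d+1$ parameters.

\emph{Neither point is periodic, and their trajectories differ.} Any $2d+1$
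times in $Z$ give $4d+2$ distinct points at which $h=c$. The parameters are
$x$, $y$ and the times, $4d+1$ in all.

Each case is excluded for almost every $h$, so \eqref{sign} holds. Now fix
$r>0$. By compactness there is $\ell'>0$ such that every pair with
$\dist(x,y)\ge r$ satisfies the inequality in \eqref{sign} throughout some
interval of length $\ell'$. Once $(L+1)\tau<\ell'$, all codings of such a
pair conflict. This proves b).

For d), fix a nonperiodic $x_0\in X$, or any $x_0$ if $X$ is a cycle.
Consider $d$ distinct times $t_i$. The conditions that
$h(\varphi_{t_i}x_0)=c$ for all $i$, and that the $dh_i$ be dependent at
$x_0$, have codimension at least $d+1$. There are only $d$ parameters. So,
for almost every $h$, any $d$ distinct positive times of sign change have
the required property.
\end{proof}

From now on $h$ is as in Lemma \ref{modes}, the mode is fine, and a) holds.
By a), Fubini's theorem and invariance, $\mu(h\in\Theta)=0$. Choose a
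$T$-invariant Borel set $X_0\subset X$ of full measure whose points are
clean, have a dense $T$-orbit in $X$, and satisfy a) and (E).

If $x,y\in X$ have compatible codings, then so do $T^nx,T^ny$. Hence
$\dist(T^nx,T^ny)\le\kappa$ for all $n$. In a fine mode, b) and uniform
continuity give $\dist(\varphi_tx,\varphi_ty)\le\delta$ for all $t$. Thus
(E) yields
\begin{equation}\label{exp}
\begin{gathered}
x\in X_0,\ \ y\in X,\ \text{ some coding of $y$ is compatible with }U(x)\\
\Longrightarrow\quad y=\psi_sx\ \text{ with }|s|\le\eta.
\end{gathered}
\end{equation}

\subsection{Convergence of the averages}

The first fact we need is that the set of admissible shifts is the same at
all typical points.

\begin{lemma}\label{shifts}
The set $I$ is compact and symmetric, contains the ball $|s|\le\sigma$, and
shrinks to $\{0\}$ as the mode becomes finer. Moreover:

{\rm a)} if $s\in I$, $z\in X$, and both $z$ and $\psi_sz$ are clean, then
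$U(z)$ and $U(\psi_sz)$ are compatible;

{\rm b)} if $|s|\le\eta$, $z\in X_0$, and some coding of $\psi_sz$ is
compatible with $U(z)$, then $s\in I$.
\end{lemma}

\begin{proof}
A conflict involves finitely many codes. So if $z$ and $\psi_sz$ are clean
and their sequences conflict at $n$, then all codings of $z'$ and
$\psi_{s'}z'$ conflict at $n$, for all $(z',s')$ near $(z,s)$. When
$z\in X$, every neighbourhood of $z$ has positive measure. This proves a).

If $|s|\le\eta$ and $s\notin I$, then such a point $z\in X$ exists. It
follows that all $s'$ near $s$ are outside $I$, so $I$ is closed. It also
follows that every dense $T$-orbit enters an open set on which the conflict
occurs. Since $T$ commutes with $\psi_s$, this proves b).

Symmetry follows from the invariance of $\mu$. The ball lies in $I$ by
Lemma \ref{modes}c), since $\sigma\le\eta$ in a fine mode. If $s\in I$,
then $\dist(z,\psi_sz)\le\kappa$ for almost all $z$, and hence for all
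$z\in X$. Apply this at one fixed $z$ satisfying (E). As $\kappa\to0$, it
forces $\sup_{s\in I}|s|\to0$.
\end{proof}

For $x\in X_0$, define
\[
C_m=\{y\in X_0:\ U_n(y)=U_n(x)\text{ for }|n|\le m\},\qquad
F_m=\overline{C_m}.
\]
The set $C_m$ is relatively open in $X_0$ and has positive measure.

\begin{lemma}\label{gen}
$\bigcap_mF_m=\{x\}$.
\end{lemma}

\begin{proof}
If $y$ lies in every $F_m$, then $U(x)$ is a coding of $y$. By \eqref{exp},
$y=\psi_sx$ with $|s|\le\eta$.

We claim that $U_0\circ\psi_s=U_0$ almost everywhere. Otherwise there is an
open set, meeting $X$, on which $h$ and $h\circ\psi_s$ lie strictly inside
different cells of the converter. The orbit of $x$ enters this set, so
$U(x)$ cannot be a coding of $\psi_sx$.

It follows that $U\circ\psi_{js}=U$ almost everywhere, for all integers
$j$. If $s\ne0$, choose $j$ with $\eta<|js|\le2\eta$, and choose $z\in X_0$
with $U(\psi_{js}z)=U(z)$. By \eqref{exp}, $\psi_{js}z=\psi_{s'}z$ with
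$|s'|\le\eta$. This contradicts the injectivity in (E). Hence $s=0$.
\end{proof}

Lemma \ref{gen} proves part 1) of the theorem.

Let $S_{m,K}$ be the set of $z\in X_0$ whose codes on $[-K,K]$ are
compatible with those of some $y\in C_m$. These sets decrease with $K$ and
contain $C_m$. Put $S_m=\bigcap_KS_{m,K}$. The next lemma explains step
ii): the set selected in the limit is a union of complete translates of
$I$, so no clock phase is favoured.

\begin{lemma}\label{tube}
$S_m=X_0\cap\{\psi_sy:\ s\in I,\ y\in F_m\}$.
\end{lemma}

\begin{proof}
Let $z\in S_m$. For each $K$, choose $y_K\in C_m$ whose codes are
compatible with those of $z$ on $[-K,K]$. Along a subsequence,
$y_K\to y\in F_m$ and $U(y_K)\to v$. Then $v$ is a coding of $y$ that is
compatible with $U(z)$. By \eqref{exp} and Lemma \ref{shifts}b),
$y=\psi_sz$ with $s\in I$. So $z=\psi_{-s}y$, and $-s\in I$.

Conversely, let $z=\psi_sy\in X_0$ with $s\in I$ and $y\in F_m$. Points
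whose image under $\psi_s$ is clean have full measure, so they are dense in
$C_m$. Choose such points $y_j\in C_m$ with $y_j\to y$. By Lemma
\ref{shifts}a), $U(y_j)$ and $U(\psi_sy_j)$ are compatible. Since $z$ is
clean, $U(\psi_sy_j)$ agrees with $U(z)$ on $[-K,K]$ for large $j$. Hence
$z\in S_{m,K}$ for every $K$.
\end{proof}

\begin{proof}[Proof of part 2)]
Let $\gamma_{m,K}(x)$ and $\gamma_m(x)$ be the $\mu$-averages of $U_0$ over
$S_{m,K}$ and $S_m$. As $K\to\infty$, we have
$\gamma_{m,K}(x)\to\gamma_m(x)$. We show that $\gamma_m(x)\to g(x)$ for
every $x\in X_0$.

By (E), the stabilizer of $x$ is discrete and $s\mapsto\psi_sx$ embeds the
ball $|s|\le2\eta$. Take a small disc $\Delta$ of codimension $p$ through
$x$, transversal to the action. Then $(w,s)\mapsto\psi_sw$, with
$w\in\Delta$ and $|s|<2\eta$, is a system of coordinates. Since $\mu$ is
invariant, in these coordinates it is the product of a measure on $\Delta$
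and Lebesgue measure $ds$.

By Lemma \ref{gen}, $F_m$ lies in $\{\dist(w,x)\le r_m,\ |s|\le r_m\}$ for
large $m$, where $r_m\to0$. By Lemma \ref{tube}, $S_m$ agrees up to a null
set with a compact set whose fibre $J_w$ over $w$ is the sum of $I$ and the
fibre of $F_m$. A nonempty $J_w$ therefore contains a translate of $I$, and
lies in the closed $r_m$-neighbourhood $I^{r_m}$ of $I$. In particular
$|J_w|\ge|I|$, so $|I\setminus J_w|\le|J_w\setminus I|$, and
\[
|J_w\,\triangle\,I|\le2\,|I^{r_m}\setminus I|\longrightarrow0,
\]
because $I$ is compact.

By Lemma \ref{modes}a), $h(\psi_sx)\notin\Theta$ for almost every $s$.
Hence $Q(h(\psi_sw))\to Q(h(\psi_sx))$ boundedly for almost every $s$, as
$w\to x$. The averages of $U_0$ over the nonempty fibres thus tend to
$g(x)$, uniformly in $w$. The number $\gamma_m(x)$ is a weighted mean of
these averages, so $\gamma_m(x)\to g(x)$.

It remains to pass to the record. There are finitely many words of length
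$2K+1$. The words of points of $X_0$ are exactly those of positive
probability. For a typical initial point and large $N$, all of them, and no
others, occur in the record. From then on, $l\in\mathcal S_j$ exactly when
$T^lx$ belongs to the set $S_{m,K}$ built for the point $T^jx$. There are
finitely many such sets. So the ergodic theorem gives
$\hat g_j-\gamma_{m,K}(T^jx)\to0$ as $N\to\infty$, uniformly in $j$. By the
ergodic theorem again, the inner limit in \eqref{conv} equals
$\int|\gamma_{m,K}-g|\,d\mu$. The other two limits follow by dominated
convergence.
\end{proof}

\subsection{Recovery of the dimension}

\begin{lemma}\label{upper}
The function $g$ is Lipschitz near each point of $X_0$.
\end{lemma}

\begin{proof}
Let $x\in X_0$, and let $c$ be one of the finitely many thresholds in
$h(M)$. By Lemma \ref{modes}a), the compact set
$\{|s|\le\eta:h(\psi_sx)=c\}$ is covered by finitely many open cubes with
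the following property. On each cube, one partial derivative of
$s\mapsto h(\psi_sy)$ is bounded away from zero, for all $y$ near $x$.
Integrating in that variable gives
\[
|\{s:\ |s|\le\eta,\ |h(\psi_sy)-c|\le r\}|\le\mathrm{const}\cdot r
\]
for small $r$ and $y$ near $x$. For nearby points $y,y'$, the integrands in
\eqref{g} can differ only on these sets, with
$r=\mathrm{const}\cdot\dist(y,y')$. The integrands are bounded, so the
claim follows.
\end{proof}

\begin{lemma}\label{lower}
There are a neighbourhood $W$ of $x_0$, an integer $k_0$ and a number $a>0$
such that
\[
|G_{k_0}(y)-G_{k_0}(y')|\ge a\,\dist(y,y')\qquad\text{for } y,y'\in W.
\]
In mode A one can take $k_0=d$.
\end{lemma}

\begin{proof}
Use the functions $h_1,\dots,h_d$ of Lemma \ref{modes}d) as coordinates
near $x_0$, with the maximum norm. Since $\psi_0$ is the identity, there
are $s_1>0$ and a coordinate cube $W_0$ around $x_0$ with the following
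property. For $|s|\le s_1$, the gradient of $h_i\circ\psi_s$ differs on
$W_0$ from the $i$-th unit vector by at most $1/2$ in the $\ell^1$ norm.
Neither $s_1$ nor $W_0$ depends on how fine the mode is.

Choose integers $n_i\ge0$ with $|n_i\tau-t_i|\le\tau$, taking $n_i=i-1$ in
mode A. Put $J_i=I+(n_i\tau-t_i)e_1$. Then
\begin{equation}\label{gi}
g(T^{n_i}y)=\frac1{|I|}\int_{J_i}Q(h_i(\psi_sy))\,ds .
\end{equation}
In a fine mode, $J_i\subset\{|s|\le s_1\}$ by Lemma \ref{shifts}.

Each $J_i$ contains an open ball on which $s\mapsto h_i(\psi_sx_0)$ takes
values on both sides of some threshold $c_i$. In mode B, take the interval
$|s|<\tau$. In mode A, take the ball $|s|<\sigma$. There
$\sigma\ge\sqrt\eps/V$, so by Lemma \ref{modes}d) the function oscillates
by at least $\mathrm{const}\cdot\sqrt\eps$, which exceeds $\eps$ in a fine
mode.

By continuity, there are $\beta>0$, a cube $W\subset W_0$ around $x_0$ of
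diameter at most $2\beta$, and in each of these balls a cylinder made of
parallel segments, with the following property. Along every segment,
$h_i(\psi_sy)$ passes from below $c_i-\beta$ to above $c_i$, for every
$y\in W$. Let $A>0$ be the least area of the cross-sections of the
cylinders, with $A=1$ if $p=1$.

Now let $y,y'\in W$ be at coordinate distance $\rho$. Exchanging them if
necessary, we have $h_i(y')-h_i(y)=\rho$ for some $i$. By the choice of
$W_0$,
\[
h_i(\psi_sy')\ge h_i(\psi_sy)+\rho/2\qquad\text{for all }s\in J_i .
\]
So the integrand in \eqref{gi} for $y'$ is nowhere smaller than that for
$y$. It is larger by at least one wherever
$c_i-\rho/2\le h_i(\psi_sy)<c_i$. On each segment of the cylinder, this
happens on a set of length at least $\rho/(2V)$. Therefore
\[
g(T^{n_i}y')-g(T^{n_i}y)\ge\frac{A\rho}{2V|I|}.
\]
Take $k_0=1+\max_in_i$.
\end{proof}

\begin{proof}[Proof of part 3)]
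By Lemma \ref{upper}, each $G_k$ is locally Lipschitz on an open set of
full measure. Almost every $x$ has an iterate $T^nx\in W$ with $n\ge0$.
Since $T^n$ is a diffeomorphism, Lemma \ref{lower} shows that $G_k$ is
bi-Lipschitz near $x$ for all $k\ge n+k_0$.

A locally Lipschitz map does not raise Hausdorff dimension, so
$\dim\nu_k\le D$. Conversely, let $k\ge k_0$, and let $Y$ be a Borel set
with $\nu_k(Y)=1$. The set $E=W\cap G_k^{-1}Y$ has positive measure. Its
iterates under $T$ cover a set of full measure, and each has the same
Hausdorff dimension as $E$. Hence $\dim_HE\ge D$. By Lemma \ref{lower},
$\dim_HY\ge\dim_HE\ge D$. This proves \eqref{dim} and completes the proof
of the theorem.
\end{proof}

\subsection{Effects that obstruct the estimation}

In \cite{BVIS} each pair of delay vectors of length $k$ is plotted at a
lattice node $(\rho,r)$. Here $\rho$ is the distance between the vectors,
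and $r$ is the distance between the codes that follow them. A node with
$\rho=0$, $r>0$ rules out the transition at that $k$. In the setting of
the theorem such a node never disappears, so some further handling of the
codes is unavoidable.

\begin{proposition}
Under the conditions of the theorem, for every $k$, almost every infinite
record contains two equal words of length $k$ followed by different codes.
\end{proposition}

\begin{proof}
Otherwise each code is a function of the preceding $k$ codes, and the
record is eventually periodic, with some period $n$. By the ergodic
theorem, $U_n=U_0$ almost everywhere. By part 1), $T^n$ is then the
identity almost everywhere. This is impossible for an ergodic measure
without atoms.
\end{proof}

The second obstruction is more serious. For a map, the dimension may be
absent from the record altogether. This is the case $p=0$, which arises,
for example, when a periodically driven system is read once per period.

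Let $f_\lambda$, $0<\lambda<1/2$, be the affine Smale horseshoe with
multipliers of modulus $\lambda$ and $1/\lambda$. Its invariant set
$\Lambda_\lambda$ is the product of two Cantor sets of ratio $\lambda$. It
is parametrized by two-sided binary sequences $\omega$ through a map
$\pi_\lambda(\omega)$ that is continuous in $(\lambda,\omega)$. The image
$\mu_\lambda$ of the symmetric Bernoulli measure has dimension
$D_\lambda=2\ln2/\ln(1/\lambda)$.

\begin{proposition}
Let $\lambda<1/4$, and let $h$ be any smooth observable. For almost every
$\eps$, the law of the record is the same for all
$(f_{\lambda'},\mu_{\lambda'},h)$ with $\lambda'$ near $\lambda$. For every
$\lambda'\in(0,1/2)$, the same law is produced by
$(f_{\lambda'},\mu_{\lambda'},h')$ for all $h'$ in a nonempty open set.
\end{proposition}

\begin{proof}
The compact set $h(\Lambda_\lambda)$ has Hausdorff dimension at most
$D_\lambda<1$, so it is null. For almost every $\eps$, it is therefore at a
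positive distance from the thresholds $(j+\frac12)\eps$. Then
$Q\circ h\circ\pi_\lambda$ is a locally constant function of $\omega$, and
it does not change when $\lambda$ is changed slightly.

For arbitrary $\lambda'$, the level sets of this function correspond to
finitely many disjoint compact pieces of $\Lambda_{\lambda'}$. Take any
smooth $h'$ whose values on each piece lie strictly inside the appropriate
cell of the converter.
\end{proof}

These maps are hyperbolic and expansive. Yet one and the same record is
consistent with every $D\in(0,2)$, and so with embedding dimension $1$ as
well as $2$. No method of handling the data can decide between them.

\section{Conclusions}

For flows satisfying (E), amplitude discretization defeats the direct
Takens--Falkovich test at every delay length, but it does not destroy the
information about dimension. The lattice average \eqref{est} converges to a
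real-valued observable, and the delay vectors of this observable have
exactly the dimension of the invariant measure. Long runs of equal codes
are harmless, and the two discretization steps need not be matched to each
other. It is enough that the clock is not locked to the signal and that
one step is below a positive bound. In mode B the other step may be as
coarse as a single bit. For maps there is no such result.

The theorem is asymptotic in the length of the record, and its limits are
taken in the stated order. The bounds $\eps_0$ and $\tau_0$ depend on the
system and on the observable. We do not give a rate of convergence, and we
do not treat instrument noise or flows that violate (E). These questions
remain open.

\begin{thebibliography}{99}

\bibitem{BVIS} K. E. Bobrov, N. B. Volkov, A. M. Iskoldsky, V. N. Skokov,
Estimation of embedding dimension by experimental data. Part 1, arXiv
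preprint, December 1994.

\bibitem{Moller} M. M\"oller, W. Lange, F. Mitschke, N. B. Abraham,
U. H\"ubner, Errors from digitizing and noise in estimating attractor
dimensions, Phys. Lett. A 138 (1989), 176--182.

\bibitem{Takens} F. Takens, Detecting strange attractors in turbulence,
Lecture Notes in Math. 898, Springer, 1981, 366--381.

\bibitem{SYC} T. Sauer, J. A. Yorke, M. Casdagli, Embedology, J. Stat.
Phys. 65 (1991), 579--616.

\bibitem{BGS1} K. Bara\'nski, Y. Gutman, A. \'Spiewak, A probabilistic
Takens theorem, Nonlinearity 33 (2020), 4940--4966.

\bibitem{BGS2} K. Bara\'nski, Y. Gutman, A. \'Spiewak, Predicting dynamical
systems with too few time-delay measurements: error estimates,
arXiv:2401.15712.

\bibitem{Sp} A. \'Spiewak, On the convergence of the False Nearest
Neighbours algorithm, arXiv:2611.18087.

\bibitem{Lalley} S. P. Lalley, Beneath the noise, chaos, Ann. Statist. 27
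(1999), 461--479.

\bibitem{LN} S. P. Lalley, A. B. Nobel, Denoising deterministic time
series, arXiv:nlin/0604052.

\bibitem{Sauer} T. Sauer, Reconstruction of dynamical systems from
interspike intervals, Phys. Rev. Lett. 72 (1994), 3811--3814.

\bibitem{HB} J. P. Huke, D. S. Broomhead, Embedding theorems for
non-uniformly sampled dynamical systems, Nonlinearity 20 (2007),
2205--2244.

\bibitem{Carbone} P. Carbone, J. Schoukens, A. Moschitta, Dynamic signal
measurements based on quantized data, arXiv:1804.10027.

\bibitem{Rup} M. W. Rupniewski, Period and signal reconstruction from the
curve of sample-sequences, arXiv:2008.08832.

\bibitem{BW} R. Bowen, P. Walters, Expansive one-parameter flows,
J. Differential Equations 12 (1972), 180--193.

\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals, M. Viana,
Singular-hyperbolic attractors are chaotic, Trans. Amer. Math. Soc. 361
(2009), 2431--2485.

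\bibitem{Tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem,
Found. Comput. Math. 2 (2002), 53--117.

\bibitem{Falconer} K. Falconer, Techniques in Fractal Geometry, Wiley,
1997.

\bibitem{PS} C. Pugh, M. Shub, Ergodic elements of ergodic actions,
Compositio Math. 23 (1971), 115--122.

\end{thebibliography}

\end{document}
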